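# Kolmogorov Modes and Nonlinear Response of Jump-Diffusion Models: A Sharp Threshold in the Jump Activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove higher-order response formulas for dissipative Lévy-driven systems under time-dependent perturbations of the drift, the Gaussian covariance and the jump law, with errors bounded uniformly in time. No Gaussian forcing is required, and the jumps may have any power-law tail. The order to which the expansion holds is set by the activity $\Lambda$ of the noise. For elliptic jump-diffusions and for stable noises of every index, $\Lambda=\infty$ and all orders hold. For kicks with a density arriving at a finite rate $\Lambda$, the response to a drift perturbation has an expansion of every order below $\Lambda(1/\chi_++1/\chi_-)$, where $\chi_\pm$ bound the expansion and contraction rates of the drift. A planar example shows that this threshold is sharp, and that linear response can fail for a smooth, exponentially mixing system. We also prove the decomposition of the Green's function into Kolmogorov modes, with an explicit rate for the remainder.

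## I. Introduction

Response theory predicts the forced statistics of a system from its unforced fluctuations [2,3]. For deterministic dynamics the prediction can fail, because statistical equilibria need not depend differentiably on parameters. Nondegenerate Gaussian noise removes this difficulty [4,5] and allows the response to be decomposed along the modes of the Kolmogorov operator [6,7].

Jumps regularize much less. A system kicked at a finite rate is deterministic between kicks, and its transition probabilities keep a singular part at all times. It is therefore natural to ask how much jump noise a response theory needs.

### A. FDT for stochastic systems: jump noise

Chekroun, Zagli and Lucarini [1] extended the fluctuation-dissipation theorem (FDT) to jump-diffusions with a positive definite Gaussian covariance. They obtained the first-order response to changes of the drift and of the Lévy measure, and decomposed the Green's functions into Kolmogorov modes. Their derivation is formal: it assumes ergodicity, a smooth invariant density, an expansion in the forcing amplitude and a suitable spectrum. Meng, Duan and Lucarini [9] extended the first-order formulas to state-dependent jump amplitudes and exit statistics, again by inserting an expansion into the Kolmogorov equations.

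The closest rigorous result is due to Zhang and Duan [8]. It gives the first-order response to drift perturbations for possibly multiplicative $\alpha$-stable noise with $1<\alpha<2$, a range in which the noise dominates the drift at small scales. Faggionato and Silvestri [11] treat perturbations of the rates of Markov jump processes. Galatolo and Lucarini [10] prove time-uniform linear response in discrete time, assuming loss of memory in a strong norm.

Two other results point to a competition between randomness and stretching. Fast random switching makes stationary densities smooth [12], and linear response can either hold or fail for iterated function systems that contract on average [13].

### B. This Paper

We introduce the activity $\Lambda\in(0,\infty]$ of the noise and the order $\beta\in[1,2]$ of a perturbation, with $\beta=1$ for the drift. Our main result is that the response has an expansion with error $O(\epsilon^r)$, uniformly in time, whenever

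$$
r<r_*=\frac{\Lambda}{\beta}\Big(\frac1{\chi_+}+\frac1{\chi_-}\Big),
$$

and that $r_*$ cannot be increased. At first order this proves the formula of [1]. It also extends that formula to degenerate and pure-jump noise, including stable noise with $\alpha\le1$.

Several tools are borrowed. The splitting of a generator into smoothing and damped parts follows [15]. Perturbation theory with loss of derivatives follows [4,14], and the quasi-compactness argument follows [16–18]. Exponential ergodicity, which we obtain along the way, is known under various hypotheses; see e.g. [19]. The step that produces $r_*$ cuts each interval between kicks at an optimal time. Earlier perturbations then act on the density, and later ones on the observable. This is reminiscent of Ruelle's separation of stable and unstable contributions [3], but it needs no hyperbolicity.

Section II sets up the model. Section III constructs the Kolmogorov modes. Section IV proves the response formula and decomposes the Green's function. Section V proves sharpness, and Section VI discusses the scope of the results.

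## II. Kolmogorov Operator of Lévy-driven Dynamics

### A. The model and its activity

We consider, in $\mathbb R^d$,

$$
dX_t=F(X_t)\,dt+\Sigma(X_t)\,dW_t+dL_t ,
$$

where $W$ is a Brownian motion and $L$ is an independent Lévy process with triplet $(0,0,\nu)$. With $a=\Sigma\Sigma^T$, the Kolmogorov operator is

$$
\mathcal Lf=F\cdot\nabla f+\tfrac12a:\nabla^2f+\int J_yf\,\nu(dy),\qquad 
J_yf=f(\cdot+y)-f-1_{|y|<1}\,y\cdot\nabla f .
$$

We denote its Markov semigroup by $P_t$ and make the following assumptions.

* **(H1)** $F$ is smooth, its derivatives of all positive orders are bounded, and $x\cdot F(x)\le C-\kappa|x|^2$ for some $\kappa>0$.
* **(H2)** $\int_{|y|\ge1}|y|^p\nu(dy)<\infty$ for some $p>0$.
* **(H3)** Either $\Sigma$ is constant, possibly zero, or $\Sigma\in C_b^\infty$ and $a$ is uniformly positive definite.

Fix any $\chi_\pm>0$ such that

$$
-\chi_-|v|^2\le v\cdot DF(x)v\le\chi_+|v|^2\quad\text{for all }x,v,\qquad\text{and set}\quad \frac1\chi=\frac1{\chi_+}+\frac1{\chi_-}. \tag{1}
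$$

Let $\psi(\xi)=\frac12\inf_x\xi\cdot a(x)\xi+\int(1-\cos\xi\cdot y)\,\nu(dy)$. The **activity** of the noise is

$$
\Lambda=\begin{cases}\infty&\text{if }\psi(\xi)\to\infty\text{ as }|\xi|\to\infty,\\ \nu_{\rm ac}(\mathbb R^d)&\text{otherwise,}\end{cases}
$$

where $\nu_{\rm ac}$ is the absolutely continuous part of $\nu$. In the second case $\Sigma$ is constant, and $\Lambda<\infty$ by the Riemann–Lebesgue lemma. Our last assumption is

* **(H4)** $\Lambda>0$.

The activity is infinite for all elliptic jump-diffusions. It is also infinite for isotropic stable noise and for independent stable or gamma noises in each coordinate. For a compound Poisson process whose jumps have a density, $\Lambda$ is the jump rate. Assumptions (H1)–(H4) are in force throughout.

Fix $q\in(0,p)$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $V=\langle x\rangle^q$. Let $\|f\|_V=\sup|f|/V$. We write $C^m_V$ for the $C^m$ functions whose derivatives up to order $m$ are $O(V)$, with $C_V=C_V^0$ and $C_V^\infty=\bigcap_mC^m_V$.

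For $\theta\in\{q,p\}$, the noise part of $\mathcal L\langle x\rangle^\theta$ is $o(\langle x\rangle^\theta)$ at infinity, by dominated convergence. Hence, for each $\gamma\in(0,q\kappa)$,

$$
P_tV\le e^{-\gamma t}V+C,\qquad P_t\langle x\rangle^p\le C\langle x\rangle^p. \tag{2}
$$

Thus $P_t(V1_{|x|>R})\le\min\{e^{-\gamma t}V+C,\ CR^{q-p}\langle x\rangle^p\}$. Given $\eta>0$, use the first bound where $V\ge C/\eta$ and the second elsewhere. This yields an $R$ such that, for all $t\geq 0$,

$$
\|P_tf\|_V\le(e^{-\gamma t}+\eta)\|f\|_V+\sup_{|x|\le R}|f(x)|. \tag{3}
$$

### B. Perturbing the drift, the covariance and the jump law

From time $0$ on, we replace $(F,a,\nu)$ by $(F+G_t,\ a+A_t,\ \nu+\zeta_t)$. Here $G_t\in C_b^\infty$, $A_t$ is a symmetric matrix, and $\zeta_t$ is a signed measure. All three are piecewise continuous in $t$, and we require $a+A_t\ge0$ and $\nu+\zeta_t\ge0$. The generator becomes $\mathcal L+B_t$, with $B_t=0$ for $t<0$ and otherwise

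$$
B_tf=G_t\cdot\nabla f+\tfrac12A_t:\nabla^2f+\int J_yf\,\zeta_t(dy).
$$

The perturbation has **order** $\beta\in[1,2]$ and **size** $\epsilon$ if $A_t=0$ unless $\beta=2$, and

$$
\epsilon=\sup_t\Big\{\|G_t\|_{C_b^N}+|A_t|+\int\big(|y|^\beta1_{|y|<1}+|y|^p1_{|y|\ge1}\big)\,|\zeta_t|(dy)\Big\}<\infty.
$$

The integer $N$ is specified in Theorem 2. The measure $\zeta_t$ may have infinite mass and may be singular with respect to $\nu$.

For small $\epsilon$, the computation behind (2) applies uniformly to the perturbed propagator $P^B_{s,t}$, so $P^B_{s,t}V\le CV$.

We use the following standard facts about stochastic flows [20]. The propagators considered here preserve each $C_V^m$, with norms locally bounded in time; this follows by differentiating the flow and using $q<p$. They solve their backward Kolmogorov equations, and Itô's formula then gives Duhamel's formula between any two of them.

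### C. The dynamics between smoothing jumps

In this subsection $\Lambda<\infty$. For $0<h\le1$, we measure observables and densities at scale $h$ by

$$
\|f\|_{m,h}=\sum_{j\le m}h^j\|\nabla^jf\|_V,\qquad |\rho|_{m,h}=\sum_{j\le m}h^j\int V|\nabla^j\rho|\,dx .
$$

Let $k\ge0$ belong to $C_c^\infty(\mathbb R^d\setminus\{0\})$, and set $Kf(x)=\int f(x+y)k(y)\,dy$. The operator $K$ is bounded from $C_V$ to every $C_V^m$. Let $S^B_{s,t}$ be the propagator of $\mathcal L+B_t-K$, and let $S_{t-s}$ be the same propagator for $B=0$.

**Lemma 1.** *For any $\Lambda_1\in(0,\Lambda)$, one can choose $k$ so that the following hold for all small $\epsilon$, all $h\in(0,1]$ and $m<N$:*

$$
\|S^B_{s,t}f\|_V\le Ce^{-\Lambda_1(t-s)}\|f\|_V,\qquad S^B_{s,t}1=e^{-(t-s)\int k}, \tag{4}
$$

$$
\|S_\tau f\|_{m,he^{-\chi_+\tau}}\le Ce^{-\Lambda_1\tau}\|f\|_{m,h},\qquad |S_\tau^*\rho|_{m,he^{-\chi_-\tau}}\le Ce^{-\Lambda_1\tau}|\rho|_{m,h}, \tag{5}
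$$

$$
\|B_tf\|_{m,h}\le C\epsilon h^{-\beta}\|f\|_{m+2,h},\qquad |B_t^*\rho|_{m,h}\le C\epsilon h^{-\beta}|\rho|_{m+2,h}. \tag{6}
$$

**Proof.** Let $\delta=(\Lambda-\Lambda_1)/5$, and choose $k$ within $\delta$ of the density of $\nu_{\rm ac}$ in $L^1$. For small $\epsilon$, the negative part of $\tilde\nu_t=\nu+\zeta_t-k\,dy$ has mass $b_t\le2\delta$.

Let $Y$ solve the perturbed equation with Lévy measure $|\tilde\nu_t|$, adding a bounded, $x$-independent drift to restore the compensator. Let $\mathcal N$ count the jumps of $Y$ in $(s,t]$ drawn from the negative part. Comparing generators gives

$$
S^B_{s,t}f(x)=\exp\Big(\int_s^t\big(2b_u-\textstyle\int k\big)\,du\Big)\ \mathbb E\big[(-1)^{\mathcal N}f(Y_t)\,\big|\,Y_s=x\big].
$$

The prefactor is at most $e^{-\Lambda_1(t-s)}$, and $\mathbb EV(Y_t)\le CV(x)$ as in (2). Since also $\mathbb E(-1)^{\mathcal N}=e^{-2\int b_u du}$, we obtain (4).

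For $B=0$, write $Y_\tau=\varphi_\tau(x)$ for a fixed path of the additive noise. By (1), $|D\varphi_\tau|\le e^{\chi_+\tau}$. For $j\ge2$, the derivative $D^j\varphi_\tau$ solves the same linear equation with a source that is, by induction, $O(e^{j\chi_+\tau})$. Hence $|D^j\varphi_\tau|\le Ce^{j\chi_+\tau}$, with $C$ independent of the path.

Reversing time gives $|D^j\varphi_\tau^{-1}|\le Ce^{j\chi_-\tau}$. The same bound holds for the derivatives of order $j\ge1$ of

$$
\log\det D\varphi_\tau^{-1}=-\int_0^\tau(\operatorname{div}F)\circ\varphi_s\circ\varphi_\tau^{-1}\,ds .
$$

Writing $\varphi_{\tau*}$ for the push-forward of densities, the chain rule yields

$$
|\nabla^j(f\circ\varphi_\tau)|\le Ce^{j\chi_+\tau}\sum_{i\le j}|\nabla^if|\circ\varphi_\tau,\qquad
|\nabla^j\varphi_{\tau*}\rho|\le Ce^{j\chi_-\tau}\,\varphi_{\tau*}\sum_{i\le j}|\nabla^i\rho| .
$$

Taking expectations and using $\mathbb EV(\varphi_\tau(x))\le CV(x)$ gives (5).

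For (6), the drift term costs $h^{-1}\le h^{-\beta}$ and the covariance term costs $h^{-2}$. The operator $J_y$ costs $C(|y|/h)^2$ for $|y|\le h$, by Taylor's formula. It costs $C|y|/h$ for $h<|y|<1$, and $CV(y)$ for $|y|\ge1$. The first two costs are at most $C(|y|/h)^\beta$. The adjoint is treated in the same way. ∎

## III. Ruelle–Pollicott Resonances and Kolmogorov Modes

### A. High-frequency damping at infinite activity

When $\Lambda=\infty$ we use an energy estimate in place of Lemma 1. Let $w(x)=\langle x\rangle^{-(d+p+1)}$ and

$$
[f]_m^2=\sup_z\ V(z)^{-2}\sum_{|\alpha|\le m}\int w(x-z)^2|\partial^\alpha f(x)|^2dx .
$$

Let $\mathcal H^m$ be the closure of $C_V^\infty$ in this norm. We have

$$
[f]_m\le C\|f\|_{C^m_V},\qquad [f(\cdot+y)]_m\le CV(y)[f]_m,\qquad \|f\|_{C_V^j}\le C[f]_m\ \text{ if }m>d/2+j .
$$

**Lemma 2.** *Let $\Lambda=\infty$ and $m>d/2+1$. For every $M>0$ there is a $C$ such that, for $f\in\mathcal H^m$,*

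$$
[P_tf]_m^2\le Ce^{-2Mt}[f]_m^2+C\int_0^te^{-2M(t-s)}\|P_sf\|_V^2\,ds. \tag{7}
$$

*The same $C$ works when $V$ is replaced by $\langle\eta x\rangle^q$, for all $0<\eta\le1$.*

**Proof.** By density, take $f$ real and in $C_V^\infty$, and put $u=P_tf$. We move the center of the weight according to $\dot z_t=-F(z_t)$. Write $w$ for $w(x-z_t)$, and set

$$
E(t)=\sum_{|\alpha|\le m}\int w^2|\partial^\alpha u|^2dx .
$$

We estimate the contributions to $E'$, with $v=\partial^\alpha u$.

*Drift.* After integration by parts, the transport term and the motion of the weight together give

$$
-\int\big[(F(x)-F(z_t))\cdot\nabla w^2+w^2\operatorname{div}F\big]v^2dx\le CE .
$$

The commutator $[\partial^\alpha,F\cdot\nabla]$ also contributes at most $CE$.

*Large jumps.* By the translation bound and (H2), they contribute at most $CV(z_t)^2[u]_m^2$.

*Diffusion and small jumps.* This part $\mathcal J$ of the generator satisfies $2v\mathcal Jv=\mathcal J(v^2)-\Gamma(v)$, where

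$$
\Gamma(v)=\nabla v\cdot a\nabla v+\int_{|y|<1}(v(\cdot+y)-v)^2\nu(dy).
$$

We have $|\mathcal J^*w^2|\le Cw^2$ and $\Gamma(wv)\le Cw^2\Gamma(v)+Cw^2v^2$. If $a$ is not constant, $[\partial^\alpha,a:\nabla^2]u$ contains derivatives of order $m+1$. By ellipticity, its contribution is absorbed by half of the $\Gamma$ terms, at a cost $CE$.

Altogether,

$$
E'\le CE+CV(z_t)^2[u]_m^2-c\sum_{|\alpha|\le m}\int\Gamma(w\,\partial^\alpha u)\,dx .
$$

By Plancherel's theorem, $\int\Gamma(g)\,dx\ge c\int(\psi-C)|\hat g|^2d\xi$. Since $\psi\to\infty$, for every $M'$ we get

$$
c\int\Gamma(g)\,dx\ge M'\|g\|_{L^2}^2-C_{M'}\|g\|_{H^{-m}}^2 .
$$

Moreover, $\|w\,\partial^\alpha u\|_{H^{-m}}\le C\|wu\|_{L^2}\le CV(z_t)\|u\|_V$. Therefore

$$
E'\le(C-M')E+V(z_t)^2\big(C[u]_m^2+C_{M'}\|u\|_V^2\big),
$$

with $C$ independent of $M'$.

Integrate this inequality, use $V(z_s)\le Ce^{C(t-s)}V(z_t)$, and take the supremum over the endpoint $z_t$. For large $M'$, Gronwall's lemma gives (7). The only properties of $V$ used are this last bound and $V(x+y)\le CV(x)\langle y\rangle^q$. Both hold uniformly for $\langle\eta x\rangle^q$. ∎

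### B. Decomposition of the semigroup

Let $\mathcal X=C_V$ if $\Lambda<\infty$. If $\Lambda=\infty$, let $\mathcal X=\mathcal H^m$ with any $m>d/2+1$.

**Theorem 1.** *The process has a unique invariant probability measure $\mu$, and $\mu(V)<\infty$. For each $0<\gamma<\min\{\Lambda,q\kappa\}$, there are finitely many resonances $\lambda_j$ with $-\gamma\le\operatorname{Re}\lambda_j<0$, and finite-rank projections $\Pi_j$ on $\mathcal X$, such that*

$$
P_tf=\mu(f)+\sum_j\sum_{\ell<m_j}\frac{t^\ell}{\ell!}e^{\lambda_jt}(\mathcal L-\lambda_j)^\ell\Pi_jf+\mathcal Q_tf,\qquad\|\mathcal Q_t\|_{\mathcal X\to\mathcal X}\le Ce^{-\gamma t}. \tag{8}
$$

*In particular, $P_t-\mu$ decays exponentially in operator norm on $\mathcal X$.*

The ranges of the $\Pi_j$ consist of the generalized Kolmogorov modes. On them, $\mathcal L$ denotes the generator of the restricted semigroup.

**Proof.** *Step 1: quasi-compactness.* We claim that for every such $\gamma$ and every $t$ there is a seminorm $|\cdot|_t$, for which the unit ball of $\mathcal X$ is totally bounded, such that

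$$
\|P_tf\|_{\mathcal X}\le Ce^{-\gamma t}\|f\|_{\mathcal X}+|f|_t , \tag{9}
$$

with $C$ independent of $t$.

If $\Lambda=\infty$, insert (3) with $\eta=e^{-\gamma t}$ into (7) with $M>\gamma$. Then take $|f|_t=C\sup_{|x|\le R}|f|$.

If $\Lambda<\infty$, choose $\Lambda_1>\gamma$, and apply (3) with $\eta=e^{-\gamma t}$ and (4) to

$$
P_t=S_t+\int_0^tP_{t-u}KS_u\,du. \tag{10}
$$

This gives (9) with $|f|_t=\int_0^t\sup_{|x|\le R}|KS_uf|\,du$. A bounded sequence in $C_V$ has a subsequence $f_i$ for which $f_i/V$ converges weak-$*$ in $L^\infty$. Then $KS_uf_i(x)=\langle S_u^*k(\cdot-x),f_i\rangle$ converges pointwise. By equicontinuity it converges locally uniformly in $x$. By dominated convergence in $u$, the subsequence is Cauchy for $|\cdot|_t$. This proves the claim.

Nussbaum's formula [16] states that the essential spectral radius of an operator $T$ is the limit of the $n$th roots of the measure of noncompactness of the image of the unit ball under $T^n$. By (9), the essential spectral radius of $P_1$ is at most $e^{-\min\{\Lambda,q\kappa\}}$.

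The spectrum of $P_1$ in $\{|z|\ge e^{-\gamma}\}$ therefore consists of finitely many eigenvalues of finite multiplicity. The corresponding Riesz projection commutes with all $P_t$. On its range, $P_t$ is a continuous matrix semigroup, because $t\mapsto P_tf(x)$ is continuous. On its kernel, $\|P_t\|\le Ce^{-\gamma t}$. By (2), the matrix semigroup is bounded. It remains to show that $P_tf=e^{i\omega t}f$ for all $t$, with $\omega$ real, forces $f$ to be constant.

*Step 2: the imaginary axis.* Let $f\ne0$ be such a function. From $|f|\le P_t|f|$ and (2), $f$ is bounded. If $\Lambda=\infty$, letting $t\to\infty$ and then $\eta\to0$ in Lemma 2 shows that $\nabla f$ is bounded too.

By (2), some fixed ball has probability at least $1/2$ for large $t$, from any starting point. Hence $|f|\le P_t|f|$ implies that $\sup|f|$ is attained in that ball. If it is attained at $x$, then $f(X_t^x)=e^{i\omega t}f(x)$ almost surely.

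Let $y$ belong to $\operatorname{supp}\nu$ or to the range of $\Sigma(x)$. For small $t$, $X_t^x$ lies near $x+y$ with positive probability, by a single jump or by Girsanov's theorem. Letting $t\to0$ gives $f(x+y)=f(x)$. Thus every level set $\{f=c\}$ with $|c|=\sup|f|$ is invariant under the additive semigroup $\mathsf S$ generated by these vectors.

If $\Lambda<\infty$, then $\operatorname{supp}\nu$ has positive Lebesgue measure, so $\mathsf S-\mathsf S=\mathbb R^d$ by Steinhaus's theorem. If $\Lambda=\infty$, the group $\mathsf S-\mathsf S$ is dense. Otherwise some $\xi\neq0$ would satisfy $\xi\cdot\mathsf S\subset2\pi\mathbb Z$, and $\psi(n\xi)=0$ for all integers $n$.

Two nonempty invariant sets therefore meet in the first case. In the second case they are at distance zero, and $f$ is Lipschitz. Either way, $f$ takes the same value on any two nonempty invariant level sets. This forces $\omega=0$. We may then take $f$ real and apply the argument to $f-\inf f$ and $\sup f-f$, which gives $\sup f=\inf f$.

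Consequently $P_tf$ converges to a constant for every $f\in\mathcal X$. The Krylov–Bogoliubov argument and (2) provide an invariant $\mu$ with $\mu(V)<\infty$. The constant must be $\mu(f)$, which also proves uniqueness. ∎

## IV. Response of Lévy-driven Dynamics

### A. The response formula

Let $\mu_t^B$ be the law of the perturbed system, with $\mu_t^B=\mu$ for $t\le0$. For small $\epsilon$, $\sup_t\mu^B_t(V)\le C$. Define the response terms

$$
\delta^{(j)}[\Psi](t)=\int_{0<s_1<\dots<s_j<t}\mu\big(B_{s_1}P_{s_2-s_1}B_{s_2}\cdots B_{s_j}P_{t-s_j}\Psi\big)\,ds . \tag{11}
$$

**Theorem 2.** *Let $0<r<\Lambda/(\beta\chi)$, $n=\lceil r\rceil$ and $N=2n+d+2$. There are $\epsilon_0,C>0$ such that, for every perturbation of order $\beta$ and size $\epsilon\le\epsilon_0$ and every $\Psi\in C_V^\infty$,*

$$
\boxed{\ \sup_{t\ge0}\Big|\mu_t^B(\Psi)-\mu(\Psi)-\sum_{j=1}^{n-1}\delta^{(j)}[\Psi](t)\Big|\le C\epsilon^r\|\Psi\|_{C_V^N}.\ } \tag{12}
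$$

*Moreover, $\sup_t|\delta^{(j)}[\Psi](t)|\le C\epsilon^j\|\Psi\|_{C_V^N}$ for $j<n$.*

For $G_t=g(t)G$ and $A_t=0$, the first term is

$$
\delta^{(1)}[\Psi](t)=\int_0^tg(s)\,\mu(G\cdot\nabla P_{t-s}\Psi)\,ds+\int_0^t\!\!\int\mu(J_yP_{t-s}\Psi)\,\zeta_s(dy)\,ds .
$$

When $\mu$ has a smooth density with integrable derivatives, an integration by parts turns this into the generalized linear response formula of [1]. The form above needs no density.

Both cases of the proof use Duhamel's formula,

$$
\mu_t^B(f)=\mu(f)+\int_0^t\mu_s^B(B_sP_{t-s}f)\,ds .
$$

Iterating it $n$ times gives the sum in (12) and an exact remainder. This remainder is (11) with $j=n$ and with $\mu$ replaced by $\mu^B_{s_1}$.

### B. Proof at infinite activity

Taylor's formula and the translation bound give $[B_sf]_m\le C\epsilon[f]_{m+2}$. Since $B_s1=0$, Theorem 1 provides $\gamma>0$ such that

$$
[B_sP_\tau f]_m\le C\epsilon e^{-\gamma\tau}[f]_{m+2},\qquad d+2\le m\le N-2 .
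$$

Apply this to each factor in (11) and in the remainder, and integrate over the time differences. The $j$th term is $O(\epsilon^j)$ and the remainder is $O(\epsilon^n)$, uniformly in $t$. ∎

### C. Proof at finite activity

Here the derivatives of $P_t\Psi$ can grow exponentially, so a different argument is needed. Choose $\Lambda_1\in(r\beta\chi,\Lambda)$ and $k$ as in Lemma 1. All operators below act on $C_V^\infty$. Set $S^{(0)}_{s,t}=S_{t-s}$ and

$$
S^{(j)}_{s,t}=\int_{s<s_1<\dots<s_j<t}S_{s_1-s}B_{s_1}S_{s_2-s_1}\cdots B_{s_j}S_{t-s_j}\,ds_1\cdots ds_j,\qquad
\mathcal R^{(j)}_{s,t}=S^B_{s,t}-\sum_{i<j}S^{(i)}_{s,t}.
$$

The next lemma is the source of the threshold.

**Lemma 3.** *Let $0\le j\le n$ and $\tau=t-s$, and let $Z$ be $S^{(j)}_{s,t}$ or $\mathcal R^{(j)}_{s,t}$. Then*

$$
|\langle\rho,Zf\rangle|\le Ce^{-\Lambda_1\tau}\big(\epsilon e^{\beta\chi\tau}\big)^j\,|\rho|_{2j,1}\,\|f\|_{2j,1}. \tag{13}
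$$

**Proof.** By Duhamel's formula, $\mathcal R^{(j)}$ is the integral defining $S^{(j)}$ with its first factor replaced by $S^B$. It is also the same integral with its last factor replaced by $S^B$.

Use the first representation, and apply (5) and (6) from right to left at the scales $h_i=e^{-\chi_+(t-s_i)}$. The factor $B_{s_i}$ costs $C\epsilon e^{\beta\chi_+(t-s_i)}$, and the leftmost factor needs only (4). Integrating in the $s_i$ gives

$$
\|Zf\|_V\le C\epsilon^je^{(j\beta\chi_+-\Lambda_1)\tau}\|f\|_{2j,1}. \tag{14}
$$

Now use the second representation, and move the factors onto $\rho$ from left to right at the scales $h_i=e^{-\chi_-(s_i-s)}$. This gives

$$
|\langle\rho,Zf\rangle|\le C\epsilon^je^{(j\beta\chi_--\Lambda_1)\tau}|\rho|_{2j,1}\|f\|_V. \tag{15}
$$

Cut $[s,t]$ at the time $\sigma$ for which

$$
\chi_-(\sigma-s)=\chi_+(t-\sigma)=\chi\tau .
$$

The propagator property gives

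$$
S^{(j)}_{s,t}=\sum_{i\le j}S^{(i)}_{s,\sigma}S^{(j-i)}_{\sigma,t},\qquad
\mathcal R^{(j)}_{s,t}=\sum_{i<j}S^{(i)}_{s,\sigma}\mathcal R^{(j-i)}_{\sigma,t}+\mathcal R^{(j)}_{s,\sigma}\mathcal R^{(0)}_{\sigma,t}.
$$

In each product, apply (15) on $[s,\sigma]$ and (14) on $[\sigma,t]$. Every power of $\epsilon$ then comes with the same factor $e^{\beta\chi\tau}$. ∎

*Step 1: expansion between two kicks.* Since $\mathcal R^{(n)}=\mathcal R^{(n-1)}-S^{(n-1)}$, the operator $\mathcal R^{(n)}$ satisfies the bound (13) with both exponents $n-1$ and $n$. It therefore satisfies it with the intermediate exponent $r$.

Take for $\rho$ the $x$-derivatives of $k(\cdot-x)$, and put $\gamma_1=\Lambda_1-r\beta\chi>0$. In the operator norm of $C_V^{2n}$, we obtain

$$
\|KS^{(j)}_{s,t}\|\le C\epsilon^je^{-\gamma_1(t-s)}\quad(j<n),\qquad\|K\mathcal R^{(n)}_{s,t}\|\le C\epsilon^re^{-\gamma_1(t-s)}. \tag{16}
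$$

These bounds involve no loss of derivatives, so they can be iterated.

*Step 2: the renewal equation.* Duhamel's formula gives $P^B_{s,t}=S^B_{s,t}+\int_s^tP^B_{s,u}KS^B_{u,t}\,du$. Apply $\mu^B_s$ and let $s\to-\infty$, using (4):

$$
\mu^B_t(f)=\int_{-\infty}^t\mu^B_u(KS^B_{u,t}f)\,du. \tag{17}
$$

Put $D_{u,t}=K(S^B_{u,t}-S_{t-u})$ and $\vartheta_t(f)=\int_{-\infty}^t\mu^B_u(D_{u,t}f)\,du$. Subtracting the case $B=0$ from (17), we find that $\Delta_t=\mu^B_t-\mu$ solves

$$
\Delta_t(f)=\vartheta_t(f)+\int_0^t\Delta_u(KS_{t-u}f)\,du .
$$

By (10), the resolvent kernel of this Volterra equation is $KP_t$. Thus

$$
\Delta_t(f)=\vartheta_t(f)+\int_0^t\vartheta_s(KP_{t-s}f)\,ds .
$$

By (4), $D_{u,t}1=0$, so $\vartheta_s$ vanishes on constants. We may therefore replace $P_{t-s}$ by $P_{t-s}-\mu$, and we arrive at

$$
\mu^B_t(f)=\mu(f)+\int_{-\infty}^t\mu^B_u(M_{u,t}f)\,du,\qquad M_{u,t}=D_{u,t}+\int_u^tD_{u,s}K(P_{t-s}-\mu)\,ds. \tag{18}
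$$

*Step 3: iteration.* By Theorem 1, $K(P_\tau-\mu)$ decays exponentially on $C_V^{2n}$. Use the norm $\sup_t\int_{-\infty}^t\|M_{u,t}\|\,du$, which is submultiplicative under composition of kernels. By (16), $M$ is a sum of terms homogeneous in $B$ of degrees $1\le j<n$, with norms $O(\epsilon^j)$, and of a remainder with norm $O(\epsilon^r)$.

Iterating (18) $n$ times therefore gives

$$
\mu_t^B(\Psi)=\mu(\Psi)+\sum_{j=1}^{n-1}c_j(t)+O\big(\epsilon^r\|\Psi\|_{C_V^{2n}}\big),
$$

uniformly in $t$. Here $c_j$ is homogeneous of degree $j$ in $B$, and $|c_j|\le C\epsilon^j\|\Psi\|_{C_V^{2n}}$.

To identify $c_j$, fix $t$ and replace $B$ by $\theta B$ with $0<\theta\le1$. This is again an allowed perturbation. At fixed $t$, the Duhamel remainder of Section IV.A is $O(\theta^n)$. Hence the polynomial $\sum_{j<n}\theta^j\big(c_j(t)-\delta^{(j)}[\Psi](t)\big)$ is $O(\theta^r)$. Since $r>n-1$, it vanishes. ∎

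**Remark 1.** If $F$ has Lipschitz constant $\ell_F$, one can take $\chi=\ell_F/2$. Linear response to drift perturbations thus holds whenever $\Lambda>\ell_F/2$, with no further assumption on the deterministic dynamics.

**Remark 2.** For stable noise of index $\alpha\in(0,2)$, take $p<\alpha$ and $\beta=2$. The perturbation $\zeta=\nu_{\alpha'}-\nu_\alpha$ is then smooth in $\alpha'$ for the norm defining $\epsilon$. The estimates of Section IV.B are multilinear in $B$, so averages have Taylor expansions of every order in the stability index.

### D. Modal decomposition of the Green's function

Let $B$ be a time-independent operator of order $\beta$ as in Section II.B, and let $\mathcal G(t)=\mu(BP_t\Psi)$ be its Green's function. If $\Lambda=\infty$, take $m>d/2+2$ in Theorem 1.

**Theorem 3.** *Let $\Psi\in C_V^\infty$ and $0<\gamma<\min\{q\kappa,\ \Lambda-\beta\chi\}$. There is a linear functional $\mathsf b$ on the span of the modes in (8), independent of $\Psi$, such that*

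$$
\boxed{\ \mathcal G(t)=\sum_j\sum_{\ell<m_j}\frac{t^\ell}{\ell!}e^{\lambda_jt}\,\mathsf b\big((\mathcal L-\lambda_j)^\ell\Pi_j\Psi\big)+O(e^{-\gamma t}).\ } \tag{19}
$$

*If $\Lambda=\infty$, then $\mathsf b(\Phi)=\mu(B\Phi)$. Otherwise, with $\Lambda_1>\gamma+\beta\chi$ in Lemma 1,*

$$
\mathsf b(\Phi)=\int_0^\infty\mu\big(BS_\tau Ke^{-\tau\mathcal L}\Phi\big)\,d\tau. \tag{20}
$$

**Proof.** If $\Lambda=\infty$, the functional $f\mapsto\mu(Bf)$ is bounded on $\mathcal H^m$, and we apply it to (8).

Let $\Lambda<\infty$, and put $H_\tau(f)=\mu(BS_\tau f)$ and $\gamma_2=\Lambda_1-\beta\chi>\gamma$. By (17) with no perturbation,

$$
H_\tau(f)=\int_0^\infty\langle k*\mu,\ S_\sigma BS_\tau f\rangle\,d\sigma .
$$

We let $B$ act on either side, using (5) and (6). The integrand is then at most

$$
Ce^{-\Lambda_1(\sigma+\tau)}\min\{e^{\beta\chi_-\sigma},e^{\beta\chi_+\tau}\}\|f\|_{C^2_V}\le Ce^{-\gamma_2(\sigma+\tau)}\|f\|_{C_V^2}.
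$$

The last step bounds the minimum by a weighted geometric mean. Hence $|H_\tau(f)|\le Ce^{-\gamma_2\tau}\|f\|_{C_V^2}$, and (20) converges because $\operatorname{Re}\lambda_j\ge-\gamma$.

Duhamel's formula gives

$$
\mathcal G(t)=H_t(\Psi)+\int_0^tH_\tau(KP_{t-\tau}\Psi)\,d\tau .
$$

Insert (8). The constant contributes nothing, since $H_\tau(1)=0$, and $\mathcal Q$ contributes $O(e^{-\gamma t})$. In the modal terms, extending the integral to $\tau=\infty$ costs $O(e^{-\gamma_2t})$ and produces (19). ∎

At finite activity, (20) takes the place of the coefficient formula of [1]. It requires no derivative of the mode or of the invariant measure.

**Remark 3.** The restriction by the tail index is necessary. Take $d=1$, $F=-\kappa x$, and noise generated by $-(-\Delta)^{\alpha/2}$ with $\alpha<1$. Perturb its intensity, so that $B=-(-\Delta)^{\alpha/2}$, and let $\Psi=\cos x$. Since $P_t\Psi$ is a multiple of $\cos(e^{-\kappa t}x)$,

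$$
\mathcal G(t)=-\mu(\Psi)e^{-\alpha\kappa t},\qquad\mu(\Psi)=e^{-1/(\alpha\kappa)} .
$$

Solutions driven by the same noise approach each other like $e^{-\kappa t}$. Also, $|f(x+h)-f(x)|\le CV(x)|h|^q$ for $f\in C_V^1$. Hence $P_tf-\mu(f)=O(e^{-q\kappa t})$ pointwise, and the sum in (19) is empty. The whole Green's function is then the remainder, and its rate is the supremum of the allowed values of $q\kappa$. This is an instance of the non-spectral relaxation described in [21].

## V. Breakdown of the Response in a Kicked Planar Flow

The threshold has a simple mechanism. Suppose that a contracting stage brings a trajectory within distance $h$ of a separatrix, which takes time $\chi_-^{-1}\log(1/h)$. A push of size $h$ carries it across. An expanding stage then makes the crossing visible, which takes time $\chi_+^{-1}\log(1/h)$. The probability of receiving no kick during both stages is $h^{\Lambda/\chi}$. We now realize this mechanism exactly.

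**Theorem 4.** *Let $\Lambda,\chi_+,\chi_-\in(0,\infty)$, $\beta\in[1,2]$ and $r>\Lambda/(\beta\chi)$. There is a system in $\mathbb R^2$ satisfying (H1)–(H4) and (1), driven by compound Poisson noise of rate $\Lambda$ with a smooth jump density, and an observable $\Psi\in C_b^\infty$, for which (12) is false. It fails for perturbations that are constant in $t\geq0$.*

*For $\beta=1$, the perturbation can be a constant force $he_1$, and there is a $\varrho<r$ such that the invariant measures $\mu_h$ satisfy*

$$
\mu_h(\Psi)=0\quad(h\le0),\qquad\mu_h(\Psi)\ge c\,h^\varrho\quad(h>0\text{ small}). \tag{21}
$$

*In particular, linear response can fail whenever $\Lambda<\chi$.*

**Proof.** *Step 1: the system.* Fix a small $\delta>0$, and choose smooth functions as follows.

* $0\le b\le1$, with $b=0$ on $(-\infty,1]$ and $b=1$ on $[2,\infty)$.
* $g(s)=s$ on $[0,1]$, $g>0$ on $(0,2]$, and $g(s)=-s$ for large $|s|$.
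* $\theta(s)=s$ on $[-\delta,\delta]$, $0\le\theta'\le1$, and $\theta$ is constant on each side outside $[-2\delta,2\delta]$.

Define

$$
F(x)=\big(-c_-x_1+(c_++c_-)\,b(x_2)\,\theta(x_1),\ \ \delta g(x_2)\big),\qquad c_\pm=\chi_\pm-C_0\delta .
$$

Then $\partial_1F_1\in[-c_-,c_+]$, and the other entries of $DF$ are $O(\delta)$. So (H1) holds, and (1) holds for a suitable $C_0$ independent of $\delta$.

Take $\Sigma=0$ and $\nu=\Lambda k_0\,dy$, where $k_0$ is a smooth, rapidly decaying probability density that is positive exactly on $\{y_1<-1\}$. The half-plane $\Omega=\{x_1\le0\}$ is invariant, so $\mu(\Omega)=1$. Let $\Psi\ge0$ be smooth with bounded derivatives, equal to $0$ on $\Omega$ and to $1$ on $\{x_1\ge\delta\}$.

*Step 2: the perturbation.* For $\beta=1$, take $G=he_1$ with $h>0$. For $\beta>1$, let $\zeta$ be a point mass of weight $\delta$ at $-he_1$, with $0<h<1$. Its compensator is the drift $\delta he_1$.

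In both cases the perturbation consists of a drift $\eta e_1$ and of extra jumps at rate at most $\delta$, with $\epsilon\asymp\eta^\beta$. Both $P_t$ and $B$ preserve the class of smooth functions vanishing on $\Omega$. Hence $\mu(\Psi)=0$, and every $\delta^{(j)}[\Psi]$ vanishes.

*Step 3: the lower bound.* The uniform Lyapunov bound gives an $R$ such that $\mu_s^B(|x|\le R)\ge1/2$ for all $s$ and all small $\eta$. Jumps of $\nu$ therefore land in $[-R-3,-R-2]\times[0,1]$ at a rate of at least $c>0$ per unit time and area.

Put $T_-=c_-^{-1}\log(C_1/\eta)$ with $C_1=4c_-(R+3)$. Consider a landing point in this rectangle with $\frac12e^{-\delta T_-}\le x_2\le e^{-\delta T_-}$, and suppose that no further jump occurs.

Until time $T_-$ we have $x_2\le1$, so $\dot x_1=-c_-x_1+\eta$. For small $\eta$, this gives

$$
x_1(T_-)\ge-\frac{(R+3)\eta}{C_1}+\frac\eta{c_-}\Big(1-\frac\eta{C_1}\Big)\ge\frac\eta{2c_-}.
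$$

This lower bound persists, because $\dot x_1\ge-c_-x_1+\eta$ for $x_1\ge0$.

Since $x_2(T_-)\ge1/2$, after a further time bounded independently of $\eta$ we have $x_2\ge2$ permanently. From then on $\dot x_1\ge c_+x_1$ as long as $x_1\le\delta$. Thus $x_1\ge\delta$ at all times beyond

$$
T=(c_-^{-1}+c_+^{-1})\log(1/\eta)+O(1).
$$

For $t\ge T+1$, consider the event that the last jump before $t$ is such a landing and occurs in $[t-T-1,t-T]$. On this event $\Psi(X_t)=1$. Hence

$$
\mu^B_t(\Psi)\ge c\,e^{-\delta T_-}e^{-(\Lambda+\delta)(T+1)}\ge c'\eta^\varrho,\qquad
\varrho=(\Lambda+\delta)\Big(\frac1{c_-}+\frac1{c_+}\Big)+\frac\delta{c_-}.
$$

As $\delta\to0$, $\varrho\to\Lambda/\chi$. Choose $\delta$ so that $\varrho<\beta r$. The left side of (12) is then at least $c\,\epsilon^{\varrho/\beta}$, which is not $O(\epsilon^r)$.

For $G=he_1$, Theorem 1 applies to the perturbed system. Letting $t\to\infty$ gives the second part of (21). For $h\le0$ the half-plane $\Omega$ remains invariant, which gives the first part. ∎

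## VI. Discussion

Theorems 2 and 4 determine how much jump noise a response theory needs: each order of response costs an activity $\beta\chi$. Infinite activity gives every order, however weak the noise is compared with the drift at small scales. At finite activity, the relevant rate $\chi$ is smaller than both the expansion rate and the contraction rate, because a singular response requires an uninterrupted episode of each.

The example also shows that exponential mixing does not by itself justify the FDT for jump-driven systems. It has smooth coefficients, a smooth observable and a spectral gap, yet its stationary average is not even Lipschitz in the forcing when $\Lambda<\chi$.

The results have the following limits.

* Sharpness refers to the class of systems with given $\Lambda$ and $\chi_\pm$. An individual system may respond more smoothly, and the borderline $r=r_*$ is left open.
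* We prove finite expansions with error bounds. We do not claim that the full response series or the full modal series converges.
* The drift must have bounded derivatives and the jumps must be additive. The ENSO and energy balance models simulated in [1] have superlinear drifts, and the former has state-dependent jumps, so they are not covered as they stand.

Extending the threshold to state-dependent jumps would require accounting for the stretching produced by the jumps themselves.
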